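\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\Om}{\Omega}
\newcommand{\lam}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of the fractional spectrum]{Sharp stability of the spectrum and the reverse Kohler-Jobin inequality for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 49Q10, 35P15}
\keywords{Fractional Laplacian, shape optimization, torsion function, spectral stability}

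\begin{abstract}
We show that the deficit in the fractional Saint-Venant inequality controls every Dirichlet eigenvalue of $(-\Delta)^s$, for all $0<s<1$ and all open sets of a given measure. Each eigenvalue differs from that of the ball by at most a multiple of the square root of the deficit. For simple eigenvalues of the ball, and for sums over multiple ones, the bound is linear. Both exponents are optimal. It follows that the ball maximizes $\lam_1T^p$ for large $p$, which is the nonlocal case of a problem of van den Berg, Buttazzo and Pratelli.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the unit ball of $\R^n$ and let $\A$ be the class of nonempty open sets $\Om\subset\R^n$ with $|\Om|\le|B|$. This article concerns optimization problems over $\A$ whose cost depends on the Dirichlet eigenvalues $\lam_k(\Om)$ and on the torsional rigidity $T(\Om)$. The model is
\begin{equation}\label{model}
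\max_{\Om\in\A}\ \lam_1(\Om)\,T(\Om)^p .
\end{equation}
The two factors compete, since the ball minimizes the first and maximizes the second. Costs of this kind are not covered by the existence theorem of Buttazzo and Dal Maso \cite{BDM}, which requires monotonicity with respect to inclusion. For the general theory, see the books \cite{BB,H}.

For the Laplacian, van den Berg, Buttazzo and Pratelli \cite{BBP} conjectured that the ball solves \eqref{model} when $p$ is large. This statement is called the reverse Kohler-Jobin inequality, because for $p=2/(n+2)$ the ball is a minimizer \cite{KJ}. It was proved for nearly spherical sets in \cite{BBG}, and in general by Bucur, Lamboley, Nahon and Prunier \cite{BLNP}. Improving on \cite{BC,MP}, the latter authors showed that if $\lam_{k-1}(B)<\lam_k(B)=\dots=\lam_l(B)<\lam_{l+1}(B)$, then
\begin{align}
|\lam_i(\Om)-\lam_i(B)|&\le C\lam_1(\Om)^{1/2}\big(\lam_1(\Om)-\lam_1(B)\big)^{1/2},\qquad k\le i\le l,\label{root}\\
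\Big|\sum_{i=k}^l\big(\lam_i(\Om)-\lam_i(B)\big)\Big|&\le C\big(\lam_1(\Om)-\lam_1(B)\big),\label{linear}
\end{align}
together with stronger bounds in terms of the deficit of $T$. Their proof of the linear bound rests on the quantitative inequality of \cite{BDV} and on a regularity theory for a vectorial free boundary problem.

Much less is known when the Laplacian is replaced by $(-\Delta)^s$, $0<s<1$.

In \cite{FRS}, Fern\'andez Bonder, Ritorto and Salort extend the theorem of Buttazzo and Dal Maso to this operator. Again the cost has to be monotone.

In \cite{BCV}, Brasco, Cinti and Vita bound the deficits of $\lam_1$ and $T$ from below by the power $3/s$ of the Fraenkel asymmetry. The optimal power $2$ has recently been reached by Goldman, Novaga and Ruffini \cite{GNR}. The asymmetry alone does not control the spectrum, since removing a null set may change the eigenvalues.

Finally, \cite{BdB} deals with the nonlocal Kohler-Jobin inequality. This is a lower bound for $\lam_1$ in terms of $T$, whereas \eqref{model} asks for an upper bound. To our knowledge, \eqref{root}, \eqref{linear} and the reverse Kohler-Jobin inequality have remained open for every $s<1$.

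\medskip

Our aim is to prove all three, for every $0<s<1$ and in every dimension. We start from the idea on which \cite{FRS}, following \cite{BDM}, is built. A set is represented by its torsion function $w$. This function satisfies $(-\Delta)^sw\le1$ across the boundary of the set, however irregular, and it dominates the solutions of the other Dirichlet problems. In \cite{FRS} these facts yield compactness. Here they are made quantitative, in two steps:
\begin{itemize}
\item the Saint-Venant deficit controls the square of a weighted distance from $w$ to the torsion function of a ball;
\item up to an error of the order of that distance, the eigenfunctions are combinations of products of a function of $w$ and a harmonic polynomial.
\end{itemize}
Test functions with prescribed level sets go back to \cite{PS,KJ}, and products of $w$ with smooth functions were used in \cite{DG}. For the Laplacian, estimates related to the first step can be found in \cite{AKN}. Our argument uses no free boundary regularity and no earlier quantitative inequality.

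\section{Setting of the problem}

\subsection{Preliminaries and notation}
Fix $n\ge1$ and $0<s<1$, and write $L=(-\Delta)^s$. Thus
$$
Lu(x)=\mathrm{p.v.}\int(u(x)-u(y))K(x-y)\,dy,\qquad K(z)=c(n,s)|z|^{-n-2s},
$$
where $c(n,s)$ is such that the symbol of $L$ is $|\xi|^{2s}$. The associated form is
$$
\E(u,v)=\frac12\iint(u(x)-u(y))(v(x)-v(y))K(x-y)\,dxdy,\qquad\E(u)=\E(u,u).
$$
If $P$ is bounded and Lipschitz, expanding the square gives
\begin{equation}\label{product}
\E(Pu)=\E(u,P^2u)+\frac12\iint u(x)u(y)(P(x)-P(y))^2K(x-y)\,dxdy.
\end{equation}

For $\Om\in\A$, let $H^s_0(\Om)$ be the closure of $C_c^\infty(\Om)$ in $H^s(\R^n)$. This space is stable under multiplication by bounded Lipschitz functions and under composition with Lipschitz functions vanishing at $0$. For a ball, it consists of all functions of $H^s(\R^n)$ that vanish outside the ball. The eigenvalues of $\E$ on $H^s_0(\Om)$ are denoted by $\lam_1(\Om)\le\lam_2(\Om)\le\cdots$, and we put $\Lambda=\lam_1(B)$. The torsion function $w_\Om\in H^s_0(\Om)$ is the weak solution of $Lw_\Om=1$ in $\Om$, and
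$$
T(\Om)=\int w_\Om=\E(w_\Om)=\max_{\zeta\in H^s_0(\Om)}\Big(2\int\zeta-\E(\zeta)\Big).
$$
The symmetric decreasing rearrangement of $z\ge0$ is denoted by $z^*$. Since $\E(|\zeta|^*)\le\E(|\zeta|)\le\E(\zeta)$, we have $T(\Om)\le T(B)$ and
\begin{equation}\label{FK}
\Lambda\|\zeta\|_2^2\le\E(\zeta)\qquad\text{for }\zeta\in H^s_0(\Om),\ \Om\in\A.
\end{equation}

Put $d(x)=\min\{1,||x|-1|\}$. The following known facts will be used.

\begin{enumerate}
\item[(a)] The torsion function of $B$ is $b(x)=\kappa(1-|x|^2)_+^s$, with $\kappa=\kappa(n,s)$. The function $L(1-|x|^2)_+^{1+s}$ agrees in $B$ with a polynomial. See \cite{Dy}. Moreover, $0\le w_\Om\le\kappa$ for every $\Om\in\A$, see \cite{BM}.

\item[(b)] If $z\in H^s(\R^n)$ is nonnegative and compactly supported, then $\E(w_\Om,z)\le\int z$. This is \cite[Lemma 3.2]{FRS} for bounded $\Om$, and the general case follows by exhaustion.

\item[(c)] Every eigenfunction $u$ of $B$ satisfies
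\begin{equation}\label{reg}
u\in H^s_0(B)\cap C^s(\R^n)\cap C^\infty(B),\qquad|D^ju|\le Cd^{s-j}\ \text{ in }B,\quad j=0,1,2,
\end{equation}
and $u/d^s$ is continuous up to $\partial B$. Eigenfunctions are bounded, so the H\"older regularity and the last assertion follow from \cite{RS}. For the derivative bounds, iterate the interior estimates of \cite[Section 2]{RS} for $y\mapsto r^{-s}u(x+ry)$, $r=d(x)/2$, which is bounded by $C(1+|y|)^s$.

\item[(d)] Each eigenspace of $B$ has an orthonormal basis which is a union of families $\{UP_j\}_j$. Here $U$ is radial, smooth in $B$ and zero outside, and the $P_j$ form a basis, orthonormal on the unit sphere, of the homogeneous harmonic polynomials of some degree $\ell\ge0$. This is separation of variables, see \cite{DKK2}.

\item[(e)] If $0<\sigma<1/2$, then $\int g^2d^{-2\sigma}\le C\|g\|^2_{H^\sigma(\R^n)}$, see \cite[Section 1.4.4]{Gr}. Taking $\sigma=(1-s)/2$, we get by duality
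\begin{equation}\label{hardy}
\|v\|^2_{H^{s-1}(\R^n)}\le C\int v^2d^{1-s}.
\end{equation}
\end{enumerate}

Lastly, $\int_{B_r(x)}d^{s-1}\le Cr^{n+s-1}$ for all $x$ and all $r\le1$. Summing over dyadic annuli, we obtain
\begin{equation}\label{schur}
\sup_{x\in\R^n}\int\min\{1,|z|^2\}K(z)\,d(x-z)^{s-1}\,dz<\infty.
\end{equation}

\subsection{Statements of the main results}

\begin{defi}
The \emph{deficit} of $\Om\in\A$ is $\delta(\Om)=T(B)-T(\Om)$. A set of indices $\{k,\dots,l\}$ is a \emph{cluster} if
$$
\lam_{k-1}(B)<\lam_k(B)=\dots=\lam_l(B)<\lam_{l+1}(B),
$$
with the convention $\lam_0=0$.
\end{defi}

\begin{teo}\label{main}
Let $n\ge1$, $0<s<1$, and let $\{k,\dots,l\}$ be a cluster. There is $C=C(n,s,k)$ such that every $\Om\in\A$ satisfies
\begin{align}
|\lam_i(\Om)-\lam_i(B)|&\le C\lam_1(\Om)\,\delta(\Om)^{1/2},\qquad k\le i\le l,\label{m1}\\
\Big|\sum_{i=k}^l\big(\lam_i(\Om)-\lam_i(B)\big)\Big|&\le C\lam_1(\Om)\,\delta(\Om).\label{m2}
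\end{align}
\end{teo}

Theorem \ref{main} is proved in Section \ref{sec.main}. In Section \ref{sec.KJ} we deduce from it the answer to the questions of the introduction.

\begin{teo}\label{KJ}
Let $n\ge1$ and $0<s<1$.
\begin{enumerate}
\item[(i)] The eigenvalues of $(-\Delta)^s$ satisfy \eqref{root} and \eqref{linear} for every cluster and every $\Om\in\A$, with $C=C(n,s,k)$.
\item[(ii)] There is $p_0=p_0(n,s)$ such that
$$
\lam_1(\Om)T(\Om)^p\le\lam_1(B)T(B)^p\qquad\text{for all }p\ge p_0,\ \Om\in\A.
$$
Equality implies that $\Om$ is a unit ball up to a null set.
\end{enumerate}
\end{teo}

\begin{remark}
We do not determine the best $p_0$, nor the growth of $C$ in $k$. Our constants are not uniform as $s\uparrow1$, because a factor $1-s$ is lost in Lemma \ref{moment}.
\end{remark}

\subsection{Examples}
The balls $B_r$, $r\uparrow1$, show that the exponent $1$ in \eqref{m2} and \eqref{linear} is optimal for every cluster.

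The exponent $1/2$ in \eqref{m1} and \eqref{root} is optimal when $n\ge2$. Let $\Om_t=A_tB$, where $A_t=\operatorname{diag}(e^t,e^{-t},1,\dots,1)$ and $t\downarrow0$. If $v\in H^s_0(B)$, then $v\circ A_t^{-1}\in H^s_0(\Om_t)$ is equimeasurable with $v$, and
$$
\E(v\circ A_t^{-1})=\int|\xi|^{2s}\Big(1-2st\,\frac{\xi_1^2-\xi_2^2}{|\xi|^2}+O(t^2)\Big)|\hat v|^2\,d\xi.
$$
For radial $v$ the linear term vanishes. Hence $\delta(\Om_t)$ and $\lam_1(\Om_t)-\Lambda$ are $O(t^2)$. For a normalized eigenfunction $v=Ux_1$ with eigenvalue $\lam$, the right-hand side is $\lam(1-\frac{4s}{n+2}t)+O(t^2)$. Let $k$ be the first index with $\lam_k(B)=\lam$. The min-max principle, applied to the span of $v$ and the first $k-1$ eigenfunctions, gives $\lam_k(\Om_t)\le\lam_k(B)-ct$. There are infinitely many such $k$.

As in \cite{BLNP}, the estimates solve a family of problems without monotonicity. Suppose that $\lam_N(B)<\lam_{N+1}(B)$. Let $\Phi\in C^2((0,\infty)^N)$ satisfy $|\Phi(t)|\le C(1+|t|)$, and assume that $\partial_i\Phi=\partial_j\Phi$ at $(\lam_1(B),\dots,\lam_N(B))$ whenever $\lam_i(B)=\lam_j(B)$. Then, for small $\ve$ of either sign, the ball solves
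$$
\min\{\lam_1(\Om)+\ve\,\Phi(\lam_1(\Om),\dots,\lam_N(\Om))\colon\Om\in\A\}.
$$
Indeed, the values of $\Phi$ for $\Om$ and for $B$ differ by at most $C(\lam_1(\Om)-\Lambda)$. If $\lam_1(\Om)\le2\Lambda$, this follows from Taylor's formula, \eqref{root} and \eqref{linear}. Otherwise it follows from \eqref{root} and the growth of $\Phi$.

\section{Proof of Theorem \ref{main}}\label{sec.main}

Fix $\Om\in\A$ and write $w=w_\Om$, $\delta=\delta(\Om)$. Until the last step of the proof we assume that $\delta\le\delta_0$, where $\delta_0\le T(B)/2$ is small. All constants, including $\delta_0$, may depend on $n$, $s$, the cluster and the auxiliary functions in each statement, but never on $\Om$.

The plan is the following. We first compare $w$ with $w^*$ and with $b$. Next we write each eigenfunction of $B$ as $F(b)P_j$ and prove that $F(w)P_j$ solves the eigenvalue equation in $\Om$ up to an error $O(\delta^{1/2})$. Finally we show that, in the energies, these errors cancel up to $O(\delta)$ when summed over $j$.

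We begin with two lemmas on compositions. The first is the usual proof of the nonlocal P\'olya--Szeg\H o inequality (compare \cite{FS}), written for each pair of level sets.

\begin{lema}\label{levels}
Let $0\le z\in H^s_0(\Om)$ and $D(z)=\E(z)-\E(z^*)$. If $F,G$ are Lipschitz and vanish at $0$, then
$$
|\E(F(z),G(z))-\E(F(z^*),G(z^*))|\le\Lip(F)\Lip(G)\,D(z).
$$
Moreover, $D(z)\ge0$ also when $K$ is replaced by a radially nonincreasing kernel $J$ with $0\le J\le K$.
\end{lema}

\begin{proof}
By the layer cake formula,
$$
\E(F(z),G(z))=\int_0^\infty\!\!\int_0^\infty F'(t)G'(\tau)I_z(t,\tau)\,dtd\tau,
$$
where
$$
I_z(t,\tau)=\int_{\{z>\max(t,\tau)\}}\int_{\{z\le\min(t,\tau)\}}K(x-y)\,dydx.
$$
For an integrable kernel $J$ in place of $K$, and $\tau<t$, this equals
$$
|\{z>t\}|\int J-\int_{\{z>t\}}\int_{\{z>\tau\}}J(x-y)\,dydx.
$$
If $J$ is radially nonincreasing, Riesz's rearrangement inequality gives $I_z\ge I_{z^*}$. Monotone convergence removes the integrability assumption. Since $D(z)=\iint(I_z-I_{z^*})$, both claims follow.
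\end{proof}

Let $\F$ be the class of Lipschitz functions $F\colon[0,\infty)\to\R$ such that $F(0)=0$, $F'$ is locally Lipschitz in $(0,\infty)$, and $tF''(t)$ is bounded.

\begin{lema}\label{comp}
Let $a\in H^s_0(B)$ be positive and smooth in $B$, with $|\nabla a|\le Ca/d$, and let $F\in\F$. Then $\E(F(z)-F(a))\le C\E(z-a)$ for all $0\le z\in H^s_0(B)$.
\end{lema}

\begin{proof}
Extend $F$ as an odd function and set $g(t,\eta)=F(t+\eta)-F(t)$. Then $g$ is Lipschitz and $|g|\le C|\eta|$. Considering separately $|\eta|\le t/2$ and $|\eta|>t/2$, we see that $|\partial_tg|\le C|\eta|/t$ for $t>0$. Now let $\eta=z-a$ and $v=F(z)-F(a)=g(a,\eta)$. The bound on $\nabla\log a$ gives, for $x,y\in B$,
$$
|v(x)-v(y)|\le C|\eta(x)-\eta(y)|+C|\eta(x)|\min\{1,|x-y|/d(x)\}.
$$
If one of the points lies outside $B$, the first term suffices. Therefore $\E(v)\le C\E(\eta)+C\int_B\eta^2d^{-2s}$. The last integral is at most $C\E(\eta)$, because $\int_{B^c}K(x-y)\,dy\ge c\,d(x)^{-2s}$ for $x\in B$.
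\end{proof}

Since $\E(b,z)=\int z$ for $z\in H^s_0(B)$, we have
\begin{equation}\label{square}
2\int z-\E(z)=T(B)-\E(z-b)\qquad\text{for }z\in H^s_0(B).
\end{equation}
The choice $z=w^*$ splits the deficit into two nonnegative terms:
\begin{equation}\label{split}
\delta=D(w)+\E(w^*-b).
\end{equation}
In particular, Lemma \ref{comp} yields
\begin{equation}\label{compb}
\E(F(w^*)-F(b))\le C\delta\qquad\text{for }F\in\F.
\end{equation}

The next lemma takes advantage of nonlocality. A quadratic kernel can be split off from $K$, and for that kernel the rearrangement deficit is a difference of variances.

\begin{lema}\label{moment}
After a translation of $\Om$, the following holds. If $V$ is radial, bounded, Lipschitz, and smooth near the origin, and $H$ is Lipschitz on $[0,\kappa]$ with $H(0)=0$, then
$$
\Big|\int V\,\big(H(w)-H(w^*)\big)\Big|\le C\delta.
$$
\end{lema}

\begin{proof}
Let $m(x)=\min\{|x|^2,4\}$. We first find a translation such that
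\begin{equation}\label{second}
\int m\,(w-w^*)\le C\delta.
\end{equation}
For small $\ve=\ve(n,s)$, the kernel $K(z)-\ve(256-|z|^2)_+$ is nonnegative and radially nonincreasing. Consider the probability measure $\nu=w\,dx/T(\Om)$, and let $\sigma=\int|x|^2w^*/T(\Om)\le1$. By Lemma \ref{levels} and \eqref{split}, the rearrangement deficit of $w$ for the kernel $(256-|z|^2)_+$ is at most $\delta/\ve$. As $w$ and $w^*$ have the same $L^1$ and $L^2$ norms, this reads
\begin{equation}\label{variance}
\iint\min\{|x-y|^2,256\}\,d\nu(x)d\nu(y)\le2\sigma+\eta,\qquad\eta=\frac{\delta}{\ve T(\Om)^2}.
\end{equation}
We may assume $\eta\le1$. Then there is $y_0$ with $\int\min\{|x-y_0|^2,256\}\,d\nu\le3$. In particular $\nu(B_4(y_0))\ge13/16$. Let $A=B_8(y_0)$ and $q=\nu(A^c)$. Let $x_0$ be the barycenter of $\nu$ restricted to $A$, and let $W=\int_A|x-x_0|^2d\nu\le3$.

The pairs in $A\times A$ contribute $2(1-q)W\ge2W-6q$ to \eqref{variance}. The pairs with one point in $B_4(y_0)$ and the other outside $A$ contribute at least $26q$. Hence
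$$
\int m(x-x_0)\,d\nu\le W+4q\le W+10q\le\sigma+\eta/2.
$$
Moving $x_0$ to the origin gives \eqref{second}.

The assumptions on $V$ imply $|V(x)-V(y)|\le C|m(x)-m(y)|$ for $x\in\R^n$, $y\in\overline B$. For $t>0$ let $r\le1$ be the radius of $\{w^*>t\}$, and put $\chi_t=1_{\{w>t\}}-1_{\{w^*>t\}}$. Then $\int\chi_t=0$ and $(m-r^2)\chi_t\ge0$, so
$$
\Big|\int V\chi_t\Big|=\Big|\int(V-V(r))\chi_t\Big|\le C\int(m-r^2)\chi_t=C\int m\chi_t.
$$
We integrate against $|H'(t)|\,dt$ and use \eqref{second}.
\end{proof}

This translation is fixed from now on. Let $\psi(t)=(t/\kappa)^{1/s}$, so that $\psi(b)=(1-|x|^2)_+$.

\begin{prop}\label{distance}
We have
\begin{equation}\label{dist}
\int(\psi(w)-\psi(b))^2+\int(w-b)^2d^{1-s}+\int_{B^c}w\,d^{1-s}+\|w-b\|_1^2\le C\delta.
\end{equation}
\end{prop}

\begin{proof}
The function $b$ is a Barenblatt profile, and we use the entropy familiar from the porous medium equation \cite{CT}. Let $\Psi(t)=\int_0^t\psi$ and $\mathcal H(z)=\int(\Psi(z)+(m-1)z)$. Then
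$$
\mathcal H(z)-\mathcal H(b)=\int\big(\Psi(z)-\Psi(b)-\psi(b)(z-b)\big)+\int_{B^c}(m-1)z.
$$
For $z=w^*$ this is at most $C\|w^*-b\|_2^2\le C\delta$. Also $\mathcal H(w)-\mathcal H(w^*)\le C\delta$, by \eqref{second}. Taking $z=w$ and using Taylor's formula, we get
$$
\int(w-b)^2\max\{w,b\}^{1/s-1}\le C\delta.
$$
As $w,b\le\kappa$, this bounds the first term of \eqref{dist}. It also bounds the part of the second term that comes from $B$. By the Cauchy--Schwarz inequality, $\int_B|w-b|\le C\delta^{1/2}$. Since $\int_{B^c}w=\int_B(b-w)-\delta$, the fourth term is bounded as well. It remains to bound the third term, which also controls the rest of the second.

Here we use the subsolution property (b). Let $G\in\F$ agree with $t\psi(t)$ on $[0,\kappa]$, and let $z=G(b)=\kappa(1-|x|^2)_+^{1+s}$. The equations for $w$ and $b$ give
$$
\E(w,G(w))=\int G(w)=\int G(w^*)=\E(b,G(w^*)).
$$
By Lemma \ref{levels}, $\E(w^*-b,G(w^*))=O(\delta)$. By \eqref{split} and \eqref{compb}, it follows that $\E(w^*-b,z)=O(\delta)$. On the other hand, (b) says that $\E(w,z)\le\int z=\E(b,z)$. Therefore
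$$
\int(w-w^*)Lz\le C\delta.
$$
The function $Lz$ is radial and continuous, because $z\in C^{1,s}$ and $1+s>2s$. Write $Lz=V+Z$, where $V=Lz$ in $\overline B$ and $V$ is constant on $B^c$. By (a), Lemma \ref{moment} applies to $V$. Hence $\int_{B^c}wZ\le C\delta$.

For $|x|>1$ and $e=x/|x|$ we have
$$
Z(x)=\int_Bz(y)\big(K(e-y)-K(x-y)\big)\,dy,
$$
and the integrand is nonnegative. Write $d=d(x)$. On the ball of center $(1-d/4)e$ and radius $d/8$ we have $z\ge cd^{1+s}$, $|e-y|\le3d/8$ and $|x-y|\ge d$. Thus $Z(x)\ge cd^{1-s}$, which finishes the proof.
\end{proof}

We now transfer functions from $B$ to $\Om$. A continuous radial function $g$ on $\overline B$ can be written as $g=h(b)$, with $h$ defined on $[0,\kappa]$. Its \emph{transplant} is $g^w=h(w)$. This operation is linear and multiplicative.

Given linear functionals $f_1,f_2$ on $H^s_0(\Om)$, we write $f_1\approx f_2$ if
$$
|\langle f_1-f_2,\zeta\rangle|\le C\delta^{1/2}\E(\zeta)^{1/2}\qquad\text{for all }\zeta\in H^s_0(\Om).
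$$
Functions act by integration, and $\langle Lv,\zeta\rangle=\E(v,\zeta)$.

Let $0\le g\le1$, and let $z\in H^s_0(\Om)$ solve $Lz=g$ in $\Om$. By comparison $z\le w$, so
\begin{equation}\label{dominate}
\int g|\zeta|=\E(z,|\zeta|)\le\Big(\int gw\Big)^{1/2}\E(\zeta)^{1/2}\qquad\text{for }\zeta\in H^s_0(\Om).
\end{equation}
Put $\varrho=|\psi(w)-\psi(b)|+d^{1-s}1_{B^c}$. From \eqref{FK}, \eqref{dist} and \eqref{dominate} we conclude that
\begin{equation}\label{negligible}
|f|\le C\varrho\quad\text{implies}\quad f\approx0.
\end{equation}

Let $\RR$ be the class of radial functions $U$ that satisfy \eqref{reg} and $|\nabla LU|\le Cd^{s-1}$ in $B$. For $U\in\RR$ we have
\begin{equation}\label{profile}
U=F(b),\qquad LU=h(b)\ \text{ in }B,\qquad\text{with }F\in\F\text{ and }h\text{ Lipschitz}.
\end{equation}
Indeed, near the origin a smooth radial function is a smooth function of $|x|^2$, hence of $b$. Near $\partial B$, the radial derivative $|b'|$ is comparable to $d^{s-1}$. So $F'=U'/b'$ and $h'=(LU)'/b'$ are bounded, and $F''=(U''-F'b'')/(b')^2=O(d^{-s})$. Beyond $\kappa$ we extend $F$ by its tangent line and $h$ by a constant.

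There is no chain rule for $L$. The next result replaces it, and is proved by showing that a transplant almost minimizes a convex functional.

\begin{prop}\label{radial}
If $U\in\RR$, then $L(U^w)\approx(LU)^w$.
\end{prop}

\begin{proof}
Let $F,h$ be as in \eqref{profile} and let $F_\ve(t)=t+\ve F(t)$. Fix $\ve>0$ so small that $1/2\le F_\ve'\le2$ and that $g=(1+\ve h)\circ F_\ve^{-1}$ is nonnegative, with $\Lip(g)\le\Lambda/2$. Set $g(t)=g(0)$ for $t<0$, $H(t)=\int_0^tg$, and
$$
J(z)=\frac12\E(z)-\int H(z).
$$
By \eqref{FK}, both on $H^s_0(\Om)$ and on $H^s_0(B)$ we have
\begin{equation}\label{convex}
0\le J(z+\zeta)-J(z)-J'(z)\zeta\le\E(\zeta).
\end{equation}
The function $F_\ve(b)=b+\ve U$ is a critical point of $J$ on $H^s_0(B)$, hence a minimizer. As $H$ is nondecreasing, every $z\in H^s_0(\Om)$ satisfies
$$
J(z)\ge J(|z|^*)\ge J(F_\ve(b)).
$$
Let $f=F_\ve(w)$. By Lemma \ref{levels}, \eqref{convex} and \eqref{compb},
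$$
J(f)\le J(F_\ve(w^*))+C\delta\le J(F_\ve(b))+C\delta.
$$
Consequently, for $\zeta\in H^s_0(\Om)$ and $t\in\R$,
$$
-C\delta\le J(f+t\zeta)-J(f)\le tJ'(f)\zeta+t^2\E(\zeta).
$$
Optimizing in $t$ gives $J'(f)\approx0$. Since $Lw=1$ in $\Om$, we have $J'(f)=\ve\,(L(F(w))-h(w))$ on $H^s_0(\Om)$.
\end{proof}

To reach nonradial functions we need the commutator $[L,P]v=L(Pv)-PLv$. Let $\pi$ be the nearest point projection onto $\overline B$.

\begin{lema}\label{commutator}
Let $P\in C_c^\infty(\R^n)$.
\begin{enumerate}
\item[(i)] $[L,P]$ is bounded from $H^{s-1}(\R^n)$ to $H^{-s}(\R^n)$.
\item[(ii)] If $U$ satisfies \eqref{reg}, then $q=[L,P]U$ is bounded and continuous.
\item[(iii)] If in addition $U$ is radial and $LU$ is bounded in $B$, then $q$ is Lipschitz in $\overline B$ and $|q-q\circ\pi|\le Cd^{1-s}$.
\end{enumerate}
\end{lema}

\begin{proof}
In Fourier variables, the kernel of $[L,P]$ is a constant times $\hat P(\xi-\eta)(|\xi|^{2s}-|\eta|^{2s})$. With $\langle\xi\rangle=1+|\xi|$, we have
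$$
\big||\xi|^{2s}-|\eta|^{2s}\big|\le C\langle\xi-\eta\rangle^2\langle\xi\rangle^s\langle\eta\rangle^{s-1}.
$$
This follows from the mean value theorem if $|\eta|\ge\max\{1,2|\xi-\eta|\}$, and from $\langle\xi\rangle+\langle\eta\rangle\le C\langle\xi-\eta\rangle$ otherwise. Young's inequality gives (i).

Part (ii) follows from $U\in C^s$, $1+s>2s$, and the formula
$$
q(x)=U(x)LP(x)+\int(P(x)-P(y))(U(y)-U(x))K(x-y)\,dy.
$$

In (iii) it is enough to consider $|x|\le2$. There $q=\nabla P\cdot X+Y$, where
\begin{align*}
X(x)&=\mathrm{p.v.}\int zK(z)U(x-z)\,dz,\\
Y(x)&=\int_{|z|<3}\big(P(x)-P(x-z)-\nabla P(x)\cdot z\big)K(z)U(x-z)\,dz.
\end{align*}
The bracket and its gradient in $x$ are $O(|z|^2)$. Also $U\in W^{1,1}(\R^n)$, with $|\nabla U|\le Cd^{s-1}$. So $Y$ is Lipschitz by \eqref{schur}.

The field $X$ is continuous and has the form $\chi(r)x/r$, with $r=|x|$ and $\chi(0)=0$. Since $\operatorname{div}(zK(z))=-2sK(z)$ for $z\ne0$, an integration by parts gives $\operatorname{div}X=2sLU$ for smooth $U$. By mollification, the same holds for our $U$ in the sense of distributions. Thus
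$$
(r^{n-1}\chi)'=2s\,r^{n-1}LU\qquad\text{for }r\in(0,1)\cup(1,2).
$$
In $B$ this gives $|\chi|\le Cr$ and $|\chi'|\le C$, so $X$ is Lipschitz in $\overline B$. Outside $\overline B$ we have $|LU|\le Cd^{-s}$, because $U\in C^s$ vanishes there. Hence $|\chi(r)-\chi(1)|\le C(r-1)^{1-s}$ for $1<r\le2$.
\end{proof}

Let $U\in\RR$ and $P\in C_c^\infty(\R^n)$. For $\zeta\in H^s_0(\Om)$,
$$
\E(PU^w,\zeta)=\E(U^w,P\zeta)+\langle[L,P]U,\zeta\rangle+\langle[L,P](U^w-U),\zeta\rangle.
$$
Since $|U^w-U|\le C|w-b|$, estimates \eqref{hardy} and \eqref{dist} give $\|U^w-U\|_{H^{s-1}}\le C\delta^{1/2}$. Moreover $\E(P\zeta)\le C\|\zeta\|_{H^s}^2\le C\E(\zeta)$. Proposition \ref{radial} and Lemma \ref{commutator}(i) now show that
\begin{equation}\label{leibniz}
L(PU^w)\approx P\,(LU)^w+[L,P]U.
\end{equation}

We come to the main step. Take a family $u_j=UP_j$ as in (d), with eigenvalue $\lam$. We multiply the $P_j$ by a fixed radial cutoff equal to $1$ on $B_2$, without renaming them, and define
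$$
v_j=P_jU^w\in H^s_0(\Om).
$$

\begin{prop}\label{modes}
The function $U$ belongs to $\RR$. Moreover $Lv_j\approx\lam v_j$ for each $j$, and
\begin{equation}\label{trace}
\Big|\sum_j\big(\E(v_j)-\lam\|v_j\|_2^2\big)\Big|\le C\delta.
\end{equation}
\end{prop}

\begin{proof}
The function $S=\sum_jP_j^2$ is smooth and radial, and equals a positive multiple of $|x|^{2\ell}$ on $B_2$.

\emph{Step 1: $U$ and $SU$ belong to $\RR$.} Since $SU=\sum_jP_ju_j$, we can write $U=U_0+\sum_j\varphi_ju_j$ with $U_0\in C_c^\infty(B)$ and $\varphi_j\in C_c^\infty(\R^n)$. So $U$ satisfies \eqref{reg}, and $LU$ is bounded in $B$ by Lemma \ref{commutator}(ii). The function $\gamma=\lam U-LU$ is radial and smooth in $B$, and the eigenvalue equation reads
\begin{equation}\label{gamma}
[L,P_j]U=P_j\gamma\qquad\text{in }B.
\end{equation}
By Lemma \ref{commutator}(iii), $S\gamma=\sum_jP_j[L,P_j]U$ is Lipschitz in $\overline B$. Hence so is $\gamma$, and $U\in\RR$. The identity $L(SU)=S\,LU+[L,S]U$ and the same lemma give $SU\in\RR$.

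\emph{Step 2: approximate equations.} Let $g$ be radial, Lipschitz in $\overline B$ and smooth in $B$. Then $g$ is a Lipschitz function of $1-|x|^2=\psi(b)$, so
$$
|g^w-g\circ\pi|\le C|\psi(w)-\psi(b)|\le C\varrho.
$$
This applies to $\gamma$, to $S$ and to $[L,S]U$. Together with \eqref{gamma} and Lemma \ref{commutator}(iii), it gives
$$
\big|[L,P_j]U-P_j\gamma^w\big|+|S-S^w|+\big|[L,S]U-([L,S]U)^w\big|\le C\varrho\quad\text{in }\R^n.
$$
By \eqref{leibniz} and \eqref{negligible},
$$
Lv_j\approx P_j(LU+\gamma)^w=\lam v_j.
$$
In the same way, and then by Proposition \ref{radial} applied to $SU$,
$$
L(SU^w)\approx\big(S\,LU+[L,S]U\big)^w=(L(SU))^w\approx L((SU)^w).
$$
We test this relation with $\zeta=SU^w-(SU)^w$ and find that
\begin{equation}\label{zeta}
\E(\zeta)\le C\delta.
\end{equation}

\emph{Step 3: proof of \eqref{trace}.} By \eqref{product},
$$
Q(f):=\sum_j\big(\E(P_jf)-\lam\|P_jf\|_2^2\big)=\E(f,Sf)-\lam\int Sf^2+\int fMf,
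$$
where $M$ is the integral operator with kernel $\frac12\sum_j(P_j(x)-P_j(y))^2K(x-y)$. Write $U=F(b)$, $LU=h(b)$ and $SU=G(b)$ as in \eqref{profile}, and put
$$
f=F(w),\qquad f_\sharp=F(w^*),\qquad\zeta_\sharp=SF(w^*)-G(w^*).
$$
Note that $\zeta=SF(w)-G(w)$. By \eqref{compb}, $\E(f_\sharp-U)+\E(\zeta_\sharp)\le C\delta$. As the $P_jU$ are eigenfunctions of $B$, we have $Q(f_\sharp)=Q(f_\sharp-U)=O(\delta)$. It is therefore enough to show that each of the three terms of $Q$ changes by $O(\delta)$ when $f$ is replaced by $f_\sharp$.

For the second term this is Lemma \ref{moment}.

For the first term, Proposition \ref{radial} and \eqref{zeta} give
$$
\E(f,Sf)=\E(F(w),G(w))+\int h(w)\zeta+O(\delta).
$$
Also $\E(f_\sharp,\zeta_\sharp)=\int h(b)\zeta_\sharp+O(\delta)$ and $\|h(b)-h(w^*)\|_2^2\le C\delta$. Hence
$$
\E(f_\sharp,Sf_\sharp)=\E(F(w^*),G(w^*))+\int h(w^*)\zeta_\sharp+O(\delta).
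$$
The energies on the right of these two formulas differ by $O(\delta)$, by Lemma \ref{levels}. By equimeasurability, the two integrals differ by $\int S\big((hF)(w)-(hF)(w^*)\big)$. This is $O(\delta)$ by Lemma \ref{moment}.

For the third term we write
\begin{align*}
\int fMf-\int f_\sharp Mf_\sharp={}&2\int(f-f_\sharp)MU\\
&+\int(f-U)M(f-U)-\int(f_\sharp-U)M(f_\sharp-U).
\end{align*}
The kernel of $M$ at $(x,x-z)$ and its gradient in $x$ are bounded by $C\min\{1,|z|^2\}K(z)$. By \eqref{schur} and Schur's test, $|\int vMv|\le C\int v^2d^{1-s}$. So the last two integrals are $O(\delta)$, by \eqref{dist} and \eqref{compb}. Again by \eqref{schur}, $MU$ is bounded and Lipschitz. It is smooth in $B$ because $U$ is. It is radial because the kernel of $M$ is invariant under orthogonal maps. Thus Lemma \ref{moment} applies to the first integral, and the proof is complete.
\end{proof}

Now carry out this construction for all the families in (d). We obtain an orthonormal basis of eigenfunctions $u_i$ of $B$, with eigenvalues $\lam_i(B)$, and functions $v_i\in H^s_0(\Om)$. They satisfy $\E(v_i)\le C$ and $|v_iv_j-u_iu_j|\le C|w-b|$. By Propositions \ref{distance} and \ref{modes},
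\begin{equation}\label{gram}
\int v_iv_j=\int u_iu_j+O(\delta^{1/2}),\qquad\E(v_i,v_j)=\lam_i(B)\int v_iv_j+O(\delta^{1/2}).
\end{equation}

A rough estimate is still needed to match the indices of the two spectra.

\begin{lema}\label{rough}
There is $\theta>0$ such that, for each $j$, $|\lam_j(\Om)-\lam_j(B)|\le C\delta^\theta$ when $\delta$ is small enough.
\end{lema}

\begin{proof}
The min-max principle and \eqref{gram} give $\lam_j(\Om)\le\lam_j(B)+C\delta^{1/2}$.

For the opposite bound, let $v$ lie in the span of the first $j$ eigenfunctions of $\Om$, with $\|v\|_2=1$. By \eqref{dominate} and \eqref{dist}, $\int_{B^c}|v|\le C\delta^{1/4}$. By the Sobolev inequality, $\|v\|_r\le C$ for some $r>2$. Interpolation gives $\|v\|_{L^2(B^c)}\le C\delta^{4\theta}$ for some $\theta\in(0,1/2)$.

Let $\tau>\delta^\theta$ be small. Choose a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ in $B$, $\chi=1$ outside $B_{1+\tau}$, and $|\nabla\chi|\le2/\tau$. We have $|\E(v,\chi^2v)|\le\lam_j(\Om)\|v\|_{L^2(B^c)}$. Moreover $(\chi(x)-\chi(y))^2$ vanishes on $B\times B$ and is at most $4\tau^{-2}\min\{1,|x-y|^2\}$. By \eqref{product} and Young's inequality,
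$$
\E(\chi v)\le C\tau^{-2}\|v\|_{L^2(B^c)}\le C\tau^2.
$$
So the functions $(1-\chi)v$ span a $j$-dimensional subspace of $H^s_0(B_{1+\tau})$ on which the Rayleigh quotient is at most $\lam_j(\Om)+C\tau$. Hence $(1+\tau)^{-2s}\lam_j(B)\le\lam_j(\Om)+C\tau$, and we let $\tau\downarrow\delta^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $\delta\le\delta_0$. Let $\lam=\lam_k(B)$ and $\mu_i=\lam_i(\Om)$, and let $\phi_i$ be orthonormal eigenfunctions of $\Om$. For $k\le j\le l$, the relation $Lv_j\approx\lam v_j$ means that
$$
\sum_{i\ge1}\frac{(\mu_i-\lam)^2}{\mu_i}\Big(\int v_j\phi_i\Big)^2\le C\delta.
$$
Apply Lemma \ref{rough} to the index $l+1$ and, if $k>1$, to $k-1$. For small $\delta_0$ it gives $|\mu_i-\lam|\ge c\mu_i$ for all $i\notin\{k,\dots,l\}$. If $\Pi$ is the orthogonal projection onto the span of $\phi_k,\dots,\phi_l$, we conclude that $\E(v_j-\Pi v_j)\le C\delta$.

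For $k\le i,j\le l$, consider the matrices
$$
\mathsf G_{ij}=\int\Pi v_i\,\Pi v_j,\qquad\mathsf N_{ij}=\E(\Pi v_i,\Pi v_j)-\lam\mathsf G_{ij}.
$$
The projection $\Pi$ is orthogonal for both scalar products, so removing it changes these entries by $O(\delta)$. By \eqref{gram}, $\mathsf G=I+O(\delta^{1/2})$ and $\mathsf N=O(\delta^{1/2})$. Adding \eqref{trace} over the families that form the eigenspace of $\lam$, we get $\operatorname{tr}\mathsf N=O(\delta)$.

As $\mathsf G$ is invertible, the $\Pi v_j$ form a basis of the range of $\Pi$. The numbers $\mu_k-\lam,\dots,\mu_l-\lam$ are therefore the eigenvalues of $\mathsf G^{-1}\mathsf N$. Each of them is $O(\delta^{1/2})$, and their sum is
$$
\operatorname{tr}\mathsf N+\operatorname{tr}\big((\mathsf G^{-1}-I)\mathsf N\big)=O(\delta).
$$
Since $\lam_1(\Om)\ge\Lambda$, this proves \eqref{m1} and \eqref{m2}.

When $\delta>\delta_0$, it suffices to show that $\mu_l\le C\mu_1$. Define $R$ by $R^{2s}=16l^2\mu_1$. The $L^2$ norm of $\hat\phi_1$ outside $B_R$ is at most $1/(4l)$. Consider the complex functions $e^{2\mathrm ijRx_1}\phi_1$, $1\le j\le l$. Their pairwise scalar products have modulus at most $1/(2l)$, so their Gram matrix is at least $I/2$. Each has energy at most $2\mu_1+2(2lR)^{2s}\le C\mu_1$. The min-max principle gives the claim.
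\end{proof}

\section{Proof of Theorem \ref{KJ}}\label{sec.KJ}

To pass from $\delta(\Om)$ to the deficit of $\lam_1$ we need a weak form of the Kohler-Jobin inequality, for which see also \cite{BdB}. It follows quickly from Lemmas \ref{levels} and \ref{comp}, which do not require $\delta(\Om)$ to be small.

\begin{lema}\label{weakKJ}
Every $\Om\in\A$ satisfies $\lam_1(\Om)\,\delta(\Om)\le C(\lam_1(\Om)-\Lambda)$.
\end{lema}

\begin{proof}
Let $a$ be the normalized positive first eigenfunction of $B$. It is radial and nonincreasing. We claim that
\begin{equation}\label{slope}
-a'(r)\ge c\,r(1-r)^{s-1},\qquad0<r<1.
\end{equation}
Let $V(r)=-a'(r)/r\ge0$. The function $x_1V=-\partial_1a$ is integrable, smooth in $B$, and solves $L(x_1V)=\Lambda x_1V$ there. Bochner's relation \cite{DKK1} states that $L(x_1V)=x_1L_{n+2}V$, where $L_{n+2}$ is the fractional Laplacian acting on radial functions of $\R^{n+2}$. So $L_{n+2}V=\Lambda V$ in the unit ball of $\R^{n+2}$. At a zero of $V$ in that ball the left side would be negative. Hence $V>0$ on $[0,1)$.

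By (c) and Hopf's lemma \cite{GS}, $a/d^s$ has a limit $c_0>0$ at $\partial B$. As $t\downarrow0$, the functions $\tau\mapsto t^{-s}a(1-t\tau)$ converge to $c_0\tau^s$. By \eqref{reg} they are locally bounded in $C^2(0,\infty)$, so their derivatives converge too. Thus $-t^{1-s}a'(1-t)\to sc_0$, and \eqref{slope} follows.

With \eqref{slope}, the argument given for \eqref{profile} shows that $b=G(a)$ for some $G\in\F$. Also $|\nabla a|\le Ca/d$.

Let $u\ge0$ be a normalized first eigenfunction of $\Om$, and let $\beta=\lam_1(\Om)-\Lambda$. Then $\beta=D(u)+(\E(u^*)-\Lambda)$, and both terms are nonnegative. Since $\Lambda$ is simple, $\|u^*\|_2=1$ and $\int au^*\ge0$, the spectral gap of $B$ gives $\E(u^*-a)\le C\beta$. By Lemma \ref{levels}, \eqref{square} and Lemma \ref{comp},
\begin{align*}
T(\Om)\ge2\int G(u)-\E(G(u))&\ge2\int G(u^*)-\E(G(u^*))-C\beta\\
&=T(B)-\E(G(u^*)-G(a))-C\beta\ge T(B)-C\beta.
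\end{align*}
So $\delta(\Om)\le C\min\{\beta,1\}$. As $\lam_1(\Om)=\Lambda+\beta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KJ}]
Part (i) follows by inserting Lemma \ref{weakKJ} in Theorem \ref{main}.

For part (ii), write $\delta=\delta(\Om)$ and apply \eqref{m2} to the cluster $\{1\}$. It provides $\delta_1\in(0,T(B))$ and $C_1$ such that $\lam_1(\Om)\le\Lambda(1+C_1\delta)$ whenever $\delta\le\delta_1$. In this range,
$$
\lam_1(\Om)T(\Om)^p\le\Lambda T(B)^p\exp\Big(C_1\delta-\frac{p\,\delta}{T(B)}\Big).
$$
If $p>C_1T(B)$ this is the required inequality, and it is strict unless $\delta=0$.

Now let $\delta>\delta_1$. Using $w_\Om$ in the Rayleigh quotient gives P\'olya's bound $\lam_1(\Om)T(\Om)\le|\Om|$. Hence
$$
\lam_1(\Om)T(\Om)^p\le|B|\,(T(B)-\delta_1)^{p-1}<\Lambda T(B)^p
$$
for all $p$ larger than a constant depending on $n$ and $s$.

In case of equality, then, $\delta=0$. By Proposition \ref{distance}, $w_\Om=b$ after a translation. Thus $|B\setminus\Om|=0$, and since $|\Om|\le|B|$, the two sets agree up to a null set.
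\end{proof}

\end{document}
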